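\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ret}{\mathrm{Re}_\tau}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{{\bm\tau}}
\newcommand{\tbt}{\tilde{\bm\tau}}
\newcommand{\bv}{{\bm v}}
\newcommand{\tbv}{\tilde{\bm v}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Two-Constant Model of Finite-Reynolds Number Turbulent Flow\\ in Ducts of Arbitrary Cross-Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the L'vov--Procaccia--Rudenko model of turbulent channel and pipe flow to straight ducts of any cross-section. The eddy size is fixed by the geometry, so that the two constants of the log-law replace three parameters per geometry. The channel and pipe friction laws follow in closed form and match the bulk velocities of seven published simulations within $0.6\%$. For a general duct, corners included, and for a whole class of such closures, we prove that the wall stress becomes uniform as the Reynolds number Re grows. We determine the corrections of order $1/\ln \mathrm{Re}$ to the wall stress and to the friction law. Both are governed by one function on the perimeter, which vanishes in channels and pipes but not in general.
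\end{abstract}
\maketitle

A basic task in wall-bounded turbulence is to predict the mean velocity and the friction in a duct from its shape, at a large but finite Reynolds number. To fix ideas, consider a straight duct whose cross-section $\Omega$ has area $A$ and perimeter $P$. Let $L$ be the radius of the largest inscribed circle, which is the half-width of a channel or the radius of a pipe. A constant kinematic pressure gradient $p'$ drives the mean stream-wise velocity $V(\bm x)$, $\bm x\in\Omega$. We measure lengths in units of $L$ and velocities in units of $u_\tau$, where
$$
u_\tau\equiv\sqrt{p'A/P}\,,\qquad \Ret\equiv Lu_\tau/\nu\,.
$$
The distance to the wall is $d$ and the arclength along the wall is $s$. An overbar denotes the average over $\Omega$, and $\av{\cdots}$ the average over the perimeter.

Close to a flat wall the velocity follows the law of the wall, $V=U(\Ret d)$, whose outer part is the von K\'arm\'an log-law~\cite{Pope}
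\begin{equation}\label{log}
U(y)=\kappa^{-1}\ln y+B+O(1/y)\,.
\end{equation}
The difficulty at finite $\Ret$ is that the natural small parameter,
\begin{equation}
\ve\equiv1/\Lambda\,,\qquad \Lambda\equiv\ln\Ret+\kappa B\,,
\end{equation}
is still about $0.1$ in direct numerical simulations (DNS). Possible corrections in powers of $\ve$ are at the root of the dispute between log-laws and power laws~\cite{Bar}. L'vov, Procaccia and Rudenko (LPR)~\cite{LPR} described the whole profile by letting the eddy size saturate away from the wall. They fitted three parameters to the channel and refitted them to the pipe.

Later models resolve finer features of these two flows, with wake functions or parameters that depend on the geometry~\cite{She,Luchini,Cantwell,MN,Bi}. Porporato~\cite{Porporato} describes both flows with one set of three constants. Labarre \emph{et al.}~\cite{Labarre} define a three-parameter mixing length for any geometry, and solve their model numerically in channels and pipes. Less is known about other ducts. Spalart, Garbaruk and Stabnikov~\cite{SGS} predicted by a matching argument, supported by numerical solutions of a turbulence model, that the wall stress slowly becomes uniform as $\Ret\to\infty$. Pirozzoli~\cite{Pir18} obtained an effective diameter by assuming a uniform wall stress and a logarithmic profile everywhere. We know of no proof of uniformity in any closure, and of no derivation of the leading correction to the friction law caused by non-uniformity.

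In this Letter we take two steps. First, we replace the fitted eddy size of LPR by a geometric one, leaving $\kappa$ and $B$ as the only constants for all ducts. Second, we solve the model asymptotically in an arbitrary cross-section, with proven error bounds. The result is Eqs.~(\ref{bulk})--(\ref{comp}). It does not rely on our particular eddy size or buffer layer.

\medskip\noindent
\textbf{The closure model} relates the mean shear $\nabla V$ to the total stress $\bt=\Ret^{-1}\nabla V+\bm W$, where $\bm W$ is the Reynolds shear stress. These are now vectors in the cross-section. We neglect mean secondary currents, which are absent in channels and pipes. The momentum balance is then
\begin{equation}\label{mom}
-\nabla\cdot\bt=\gamma\equiv P/A\,,\qquad V=0\ \text{ on the wall}\,,
\end{equation}
and the wall stress $\tau_w(s)$ obeys $\av{\tau_w}=1$. In a local balance the shear can depend only on $\bt$, the viscosity and the eddy size $\ell(\bm x)$. Dimensional analysis, together with the requirement that $\ell=d$ and $|\bt|=1$ give back $U$, leads to
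\begin{equation}\label{clos}
\kappa\ell\,\nabla V=\bm Q(\bt)\equiv\Xi\big(\Ret\ell\sqrt{|\bt|}\big)\,\frac{\bt}{\sqrt{|\bt|}}\,,\qquad \Xi(y)\equiv\kappa yU'(y)\,.
\end{equation}
The LPR closure corresponds to
\begin{equation}\label{ULPR}
U'(y)=\frac{2}{1+\sqrt{1+4\kappa^2y^2r_W^{-3/2}}}\,,\qquad r_W=\Big(1+\frac{\ell_{\rm buf}^6}{y^6}\Big)^{1/6},
\end{equation}
where the choice of $\ell_{\rm buf}$ is equivalent to that of $B$. Our only change to it is that $r_W$ is evaluated in local units, at $\Ret\ell\sqrt{|\bt|}$ in place of $\Ret d$.

We allow any law of the wall for which $\Xi$ is twice continuously differentiable and
\begin{equation}\label{hypU}
\Xi\asymp\min(1,y),\qquad \Xi(\infty)=1,\qquad |\Xi'|+(1+y)|\Xi''|\lesssim(1+y)^{-2},\qquad \inf\,y\Xi'/\Xi>-1\,.
\end{equation}
Here $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of position and of $\Ret$. These conditions imply \Eq{log}, and the last one says that the shear grows with the stress. They hold for \Eq{ULPR}, where $\Xi$ is analytic in $1/y$ at infinity and $y\Xi'/\Xi>-3/4$. They also admit laws with the exact behavior $W\propto d^3$ at the wall.

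\medskip\noindent
\textbf{The characteristic length-scale $\ell$}: An eddy is constrained by all the solid around it. We measure this by a mean distance $D$ and set
\begin{equation}\label{ell}
\frac1{\ell}=\frac1{D}+\alpha\,,\qquad
\frac1{D^2(\bm x)}\equiv\frac4\pi\int_{\mathbb R^2\setminus\Omega}\frac{d^2x'}{|\bm x-\bm x'|^4}\,.
\end{equation}
The prefactor gives $D=d$ above a single plane wall. The ingredients are known. Averaged wall distances go back to Buleev~\cite{Buleev} and the addition of inverse lengths to Blackadar~\cite{Black}. For convex $\Omega$, $D$ is the mean distance of Davies~\cite{Davies} up to normalization, and the integral is the potential studied in Ref.~\cite{OS}.

In a channel or pipe put $\zeta=d$ and $r=1-\zeta$. Then $|\bt|=r$, and the integral gives
\begin{equation}\label{D}
\frac1D=\frac{\sqrt{2(1+r^2)}}{1-r^2}\ \ \text{(channel)},\qquad \frac1D=\frac{2}{1-r^2}\ \ \text{(pipe)}.
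\end{equation}
Outside the buffer layer $\kappa\,dV/d\zeta=\sqrt r/\ell$. Up to $O(\zeta)$, this equals $1/\zeta+\alpha-1/2$ in the channel and $1/\zeta+\alpha$ in the pipe. Luchini~\cite{Luchini} argued that this correction to the log-law is proportional to the pressure gradient, and is therefore twice as large in the pipe. Adopting his condition gives $\alpha=2(\alpha-1/2)$, or
\begin{equation}\label{alpha}
\alpha=1\,.
\end{equation}
No adjustable number remains in $\ell$.

For the general theory let $\Omega$ be bounded and connected, possibly with holes. Its boundary consists of finitely many disjoint, piecewise smooth, simple closed curves without cusps. Let $\rho$ be the distance to the nearest corner, capped at $1$. We need only that $\ell$ is independent of $\Ret$ and that
\begin{equation}\label{hypl}
\ell\asymp d\,,\qquad \ell/d=1+O(d/\rho)\,.
\end{equation}
This covers \Eq{ell} (see Appendix), Prandtl's $\ell=d$, and the fit of LPR.

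\medskip\noindent
\textbf{Solution, Velocity Profiles and Friction Law}: The shape of the duct enters through one problem that contains neither $\Ret$ nor the law of the wall:
\begin{equation}\label{outer}
-\nabla\cdot\big(\ell^2|\nabla\phi|\nabla\phi\big)=\gamma\,,\qquad \phi-\ln d\to g(s)\ \text{ as } d\to0\,,\qquad\av g=0\,.
\end{equation}
The unit coefficient of $\ln d$ is the boundary condition, and the function $g$ is part of the answer. In the Appendix we construct $\phi$ and show that $\av{|g|^3}<\infty$. We then prove the following statement.

\emph{Under conditions (\ref{hypU}) and (\ref{hypl}), Eqs.~(\ref{mom}) and (\ref{clos}) have a unique solution of finite dissipation for every $\Ret$. As $\Ret\to\infty$,}
\begin{align}
\kappa\overline V&=\Lambda+\overline\phi-\tfrac32\,\ve\av{g^2}+O(\ve^{3/2})\,,\label{bulk}\\
\tau_w(s)&=1+2\ve g(s)+O(\ve^{5/4})\,,\label{wall}\\
\kappa V(\bm x)&=\Lambda+\phi(\bm x)+O(\ve^{1/2})\,,\label{core}\\
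V(\bm x)&=U(\Ret n)\big[1+\ve(\phi-\ln n)\big]+O(\ve^{1/4})\,.\label{comp}
\end{align}
Equation~(\ref{wall}) means that $|\av{f\,(\tau_w-1-2\ve g)}|\lesssim\ve^{5/4}$ for all $f(s)$ with $|f|\le1$ and $|f'|\le\Ret^{1/4}$. It thus holds in the mean after smoothing over arcs of length $\Ret^{-1/4}$. Equation~(\ref{core}) is uniform on compact subsets of $\Omega$. Equation~(\ref{comp}) covers a layer of fixed thickness along the wall, including the viscous and buffer layers. There $n$ is a coordinate equal to $d$ away from the corners, and the error is maximized over $n$ and then averaged over $s$.

The form of \Eq{wall} can be anticipated by a matching argument like that of Ref.~\cite{SGS}. The local log-law gives $\kappa V\approx\sqrt{\tau_w}\,(\Lambda+\ln d)$, while the outer flow gives $\Lambda+\ln d+g$. They agree if $\sqrt{\tau_w}\approx1+\ve g$. This reasoning presupposes an outer flow with a finite limit, which the proof does not.

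The correction in \Eq{bulk} is never positive. The variance of the distribution $1+2\ve g$ is $\Sigma^2=4\ve^2\av{g^2}$, so to leading order \emph{the flow rate falls below the logarithmic friction law by the fraction $3\Sigma^2/8$}. This relation contains no constant of the model. An effective diameter~\cite{Pir18} can absorb $\overline\phi$, but no $\Ret$-independent diameter can absorb this term.

In channels and pipes $g=0$, and we can say more. Here $d\phi/d\zeta=\sqrt r/\ell$ with $\phi-\ln\zeta\to0$ at the wall. By \Eq{clos}, the $\zeta$-derivative of $\kappa V-\kappa U(\Ret\zeta)-(\phi-\ln\zeta)$ is
$$
\big[\Xi(\Ret\ell\sqrt r)-1\big]\sqrt r/\ell-\big[\Xi(\Ret\zeta)-1\big]/\zeta\,.
$$
Conditions (\ref{hypU}) and (\ref{hypl}) bound it by a multiple of $(1+\Ret\zeta)^{-1}$. Therefore, uniformly from the wall to the center,
\begin{equation}\label{1D}
V=U(\Ret\zeta)+\kappa^{-1}(\phi-\ln\zeta)+O(\Ret^{-1}\ln\Ret)\,.
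\end{equation}
In these two flows the model has no corrections in powers of $\ve$ at any order.

With Eqs.~(\ref{ell})--(\ref{alpha}) the pipe profile is elementary:
\begin{equation}\label{pipe}
\phi=\ln4-\frac\pi2+\frac23\big(1-r^{3/2}\big)-2\artanh\sqrt r+2\arctan\sqrt r\,,\qquad
\overline\phi=\ln4-\frac\pi2-\frac{22}{21}\approx-1.232\,.
\end{equation}
The average follows from $\phi|_{r=0}-\overline\phi=\int_0^1(1-r^2)\sqrt r\,dr/\ell=12/7$. For the channel, integration by parts gives $\overline\phi=\lim_{\zeta\to0}[\ln\zeta+\int_0^{1-\zeta}r^{3/2}dr/\ell]$. With $q=\sqrt{2r(1+r^2)}$, a primitive of $r^{3/2}/D$ is $\artanh(2r/q)+\arctan(2r/q)-\frac23q-\frac43\int_0^r dr/q$. Hence
\begin{equation}\label{chan}
\overline\phi=\frac32\ln2+\frac\pi4-\frac{14}{15}-\frac{\Gamma(1/4)^2}{3\sqrt{2\pi}}\approx-0.856\,.
\end{equation}

The concentric annulus shows that the corrections in $\ve$ do occur. Let $r$ now be the radius, $r_1<r<r_2$, with $r_2-r_1=2$. The radial stress in \Eq{outer} is $\tau_0=(r^*-r)/2$, where $r^*=r_1r_2/r$. By \Eq{wall}, the zero-stress radius therefore tends to $\sqrt{r_1r_2}$ in every closure of our class. For the length (\ref{ell}),
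$$
r^2/D^2=\sinh^{-2}\ln(r/r_1)+\sinh^{-2}\ln(r_2/r)\,.
$$
Both this expression and $|\tau_0|$ are invariant under $r\to r^*$. We integrate $|d\phi/dr|=\sqrt{|\tau_0|}/\ell$ from each wall to $\sqrt{r_1r_2}$ and map one integral onto the other. The terms with $1/D$ cancel, apart from a factor $r_1/r_2$ between the two cutoffs at the walls. The values of $g$ on the inner and outer wall then satisfy
\begin{equation}\label{ann}
g_1-g_2=\ln\frac{r_2}{r_1}+2\int_{r_1}^{\sqrt{r_1r_2}}\tau_0^{3/2}\,\frac{dr}r>0\,,\qquad
\av{g^2}=\frac{r_1r_2(g_1-g_2)^2}{(r_1+r_2)^2}\,.
\end{equation}
The inner wall carries the larger stress, and the rate $1/\ln\Ret$ of the approach to uniformity is sharp.

\begin{table}[t]
\caption{Bulk and center-line velocities from Eqs.~(\ref{pipe}) and (\ref{chan}) with $\kappa=0.39$ and $B=4.5$. The remainder in \Eq{1D} is dropped. The DNS values are taken from the tables of Refs.~\cite{LM,Pir21}, with $\overline V$ obtained from the quoted bulk and friction Reynolds numbers. Listed are the large-domain channel runs and the main pipe runs with $\Ret\ge10^3$.}
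\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\Ret$ & $\overline V$, model & $\overline V$, DNS & $V_c$, model & $V_c$, DNS\\ \hline
channel & 1000 & 20.02 & 20.00 & & \\
channel & 2003 & 21.80 & 21.79 & & \\
channel & 5186 & 24.24 & 24.10 & & \\
pipe & 1137 & 19.38 & 19.36 & 23.78 & 24.07\\
pipe & 1976 & 20.80 & 20.88 & 25.19 & 25.56\\
pipe & 3028 & 21.89 & 21.96 & 26.29 & 26.47\\
pipe & 6019 & 23.66 & 23.67 & 28.05 & 28.05
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent
\textbf{Conclusions and comparison with data}: Within this class of closures, the presence of corrections in $1/\ln\Ret$ is decided by the shape of the duct. They are absent in the channel and the pipe, where symmetry fixes the wall stress. Elsewhere they are generated by the redistribution of stress along the perimeter, and their leading coefficients follow from \Eq{outer}.

To test \Eq{ell} we take $\kappa=0.39$ and $B=4.5$, the rounded values of Refs.~\cite{Luchini,Pir21}, for both flows. Table~\ref{tab} shows agreement within $0.6\%$ for the bulk velocity and within $1.5\%$ for the pipe center-line velocity. At equal $\Ret$ the predicted bulk velocity of the channel exceeds that of the pipe by $0.96$, whatever the value of $B$. The DNS give about $0.9$, and a pure log-law gives $1/(2\kappa)=1.28$. The form of \Eq{ell} was selected with these two flows in view, so the table is a consistency check and not a blind prediction.

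The limits of the work should be kept in mind. Equations~(\ref{bulk})--(\ref{comp}) are proved for the closure, not for the Navier--Stokes equations. They have not been compared with data in other ducts, and their remainders may matter at $\ve\approx0.1$. Secondary currents, which reach $1$--$2\%$ of the bulk velocity in a square duct~\cite{square}, would modify $\phi$ and $g$. As in LPR, the velocity defect near the center grows as $r^{3/2}$ in place of $r^2$. Our linear corrections to the log-law, $1.28\,\zeta$ and $2.56\,\zeta$, exceed the fitted $\zeta$ and $2\zeta$ of Ref.~\cite{Luchini}, and we do not explain why the Superpipe data favor a larger $\kappa$ than the DNS. The annulus has no secondary currents, and would be the cleanest test of the new predictions.

\bigskip\noindent
\textbf{Appendix:} We prove Eqs.~(\ref{bulk})--(\ref{comp}). From $\phi$ we build a trial velocity and a trial stress. Their mismatch controls their distance from the true solution, as in the method of Prager and Synge~\cite{PS}. Negative powers of $\Ret$ are absorbed in $O(\ve^2)$ without comment.

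\smallskip\emph{1. Geometry.} In a thin collar along the wall we use bi-Lipschitz coordinates $\bm X(s,n)$, $0<n<\delta$, with Jacobian $J$. They are the usual normal coordinates for $n\le c\rho(s)$, with $c$ small, and are completed near a corner by stretching the polar angle. In the rest of $\Omega$, the core, we put $n\equiv\delta$. Define
$$
d\mu=dA/\ell,\qquad \omega=\min\big(1,n/\rho(s)\big),\qquad \bm e=\ell\nabla\ln n,\qquad \bt_e=|\bm e|\bm e,\qquad \bm b=\partial_n\bm X/J\,.
$$
In the core $\bm e=0$. In the collar $\ell/n$, $J$ and $|\bm e|$ are $\asymp1$ and equal to $1+O(\omega)$, while $\bm e$, $\bt_e$ and $\bm b$ differ from the inward normal $\bm m(s)$ by $O(\omega)$.

We cut the collar into dyadic strips $z/2<n<z$, each of $\mu$-measure $\asymp1$. A function is called \emph{decaying} if its $L^3(d\mu)$ norm on such a strip is $\lesssim z^\beta$ for some $\beta>0$. The function $\omega$ is decaying because $\oint\omega^2ds\lesssim n$. Integrals over the collar are always estimated by H\"older's inequality on each strip, followed by summation.

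The length (\ref{ell}) satisfies \Eq{hypl}. Indeed, the solid lies outside the disc of radius $d$ about $\bm x$ and contains a cone at the nearest wall point, so $D\asymp d$. For $n\le c\rho$, compare the solid with the tangent half-plane, which contributes $n^{-2}$ to $D^{-2}$. Within a distance of order $\rho$ the two differ by a parabolic sliver, which contributes $\lesssim\int x^2(n^2+x^2)^{-2}dx\lesssim1/n$. More distant points contribute $\lesssim\rho^{-2}$. Hence $D/n=1+O(n/\rho)$.

For $h\in L^2(\partial\Omega)$ define $\bm t[h]=\big(h(s)-\gamma\av h\int_0^nJ\,dn'\big)\bm b$ in the collar. Continue it into the core as the gradient of the solution of the Neumann problem with divergence $-\gamma\av h$ and matching normal flux. The solvability condition holds since $\gamma A=P$. Then $\bm t[h]\in L^2(\Omega)$, and integration by parts gives
\begin{equation}\label{t}
\int\bm t[h]\cdot\nabla w\,dA=\gamma\av h\int w\,dA-\oint hw\,ds\,,\qquad w\in H^1(\Omega).
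\end{equation}

\smallskip\emph{2. The outer problem.} Write $\phi=\ln n+\psi$, $\bxi=\ell\nabla\psi$, $\bm u=\bm e+\bxi$ and $\bt_0=|\bm u|\bm u$. We define $\psi$ as the minimizer of
$$
I[\psi]=\int\Big(\tfrac13|\bm e+\bxi|^3-\tfrac13|\bm e|^3-\bm t[1]\cdot\bxi\Big)d\mu
$$
among functions with $\int(|\bm e||\bxi|^2+|\bxi|^3)d\mu<\infty$. The integrand is the sum of a strictly convex term $\asymp|\bm e||\bxi|^2+|\bxi|^3$ and the linear term $(\bt_e-\bm t[1])\cdot\bxi$. The coefficient of the latter is $O(\omega)$ in the collar, and so lies in $L^{3/2}(d\mu)$. Thus $I$ is coercive, and the minimizer exists and is unique up to a constant. Its Euler--Lagrange equation and \Eq{t} give the weak form of \Eq{outer},
\begin{equation}\label{EL}
\int\bt_0\cdot\nabla w\,dA=\gamma\int w\,dA-\oint w\,ds\,,
\end{equation}
for all $w\in H^1(\Omega)$ with $\int\ell^2|\nabla w|^3dA<\infty$. We call such $w$ admissible.

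To control $\psi$ at the wall we use a hole-filling argument~\cite{Widman}. Let $E(z)=\int_{n<z}(|\bxi|^2+|\bxi|^3)d\mu$, and compare $\psi$ with the function frozen below $z$, namely $\psi_z=\psi(s,\max(n,z))$. For $n<z$ we have $\ell|\nabla\psi_z|\lesssim(n/z)|\bxi(s,z)|$. The inequality $I[\psi]\le I[\psi_z]$, with $\int_{n<z}\omega^2d\mu\lesssim z$, then gives $E\lesssim zE'+z$ for almost every $z$. It follows that $E+z\le Cz(E+z)'$, and so $E\lesssim z^{1/C}$.

Thus $\bxi$ is decaying. Since $|\partial_n\psi|\lesssim|\bxi|/n$, summation over strips shows that $\psi(\cdot,n)$ has a limit $g$, with
\begin{equation}\label{trace}
\|\psi(\cdot,n)-g\|_{L^3(\partial\Omega)}\lesssim n^\beta .
\end{equation}
The free constant is fixed by $\av g=0$.

\smallskip\emph{3. Convexity.} Put $Y=\Ret\ell$, $y=\Ret n$ and $\bv=\kappa\ell\nabla V$. We have $\bm Q=\partial F^*/\partial\bt$ with $F^*(\bt)=\int_0^{|\bt|}\Xi(Y\sqrt x)\sqrt x\,dx$. Let $F(\bv)$ be the Legendre transform of $F^*$. By \Eq{hypU}, $d\ln|\bm Q|/d\ln|\bt|\asymp1$, and $\bv=\bm Q(\bt)$ implies $|\bt|\asymp|\bv|/Y+|\bv|^2$. Both eigenvalues of the Hessian of $F$ are therefore $\asymp Y^{-1}+|\bv|\asymp Y^{-1}+|\bt|^{1/2}$.

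Consequently $\int F(\bv)d\mu-\kappa\gamma\int V dA$ is coercive and strictly convex on the admissible functions that vanish at the wall. Its minimizer is the unique solution of Eqs.~(\ref{mom}) and (\ref{clos}). The wall stress is defined by $\int\bt\cdot\nabla w\,dA=\gamma\int w\,dA-\oint\tau_ww\,ds$ for Lipschitz $w$.

For arbitrary vectors introduce
$$
\Delta(\bv,\bv')=(Y^{-1}+|\bv|+|\bv'|)\,|\bv-\bv'|^2,\qquad
\Delta^*(\bt,\bt')=\frac{|\bt-\bt'|^2}{Y^{-1}+|\bt|^{1/2}+|\bt'|^{1/2}}\le|\bt-\bt'|^{3/2},
$$
and $G(\bv,\bt)=F(\bv)+F^*(\bt)-\bv\cdot\bt$. Integrating the Hessian along a segment gives
$$
G(\bv,\bt)\asymp\Delta\big(\bv,\bm Q(\bt)\big),\qquad \Delta\big(\bm Q(\bt),\bm Q(\bt')\big)\asymp\Delta^*(\bt,\bt').
$$
In the same way $\Delta(\bv,\bv')\asymp|\bm H(\bv)-\bm H(\bv')|^2$, where $\bm H(\bv)=(Y^{-1}+|\bv|)^{1/2}\bv$. Hence $\Delta$ and $\Delta^*$ obey the triangle inequality up to a constant factor. Such equivalences are standard~\cite{DE}.

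\smallskip\emph{4. Trial fields.} Let $\bm\sigma=\bm t[g]$, which equals $g\bm b$ in the collar, and set
$$
\tilde V=U(y)(1+\ve\psi),\qquad \tbt=\bt_0+2\ve\bm\sigma .
$$
Then $\tbv=\kappa\ell\nabla\tilde V=\Xi(y)(1+\ve\psi)\bm e+\theta\bxi$, where $\theta=\ve\kappa U(y)\lesssim\min(1,y)$. The function $\tilde V$ is admissible and vanishes at the wall. By Eqs.~(\ref{t}) and (\ref{EL}), $\tbt$ satisfies the momentum balance exactly, with wall stress $1+2\ve g$. In the collar
\begin{equation}\label{de}
\Delta^*(\tbt,\bt_e)\lesssim\min(1,Y)\,\ve^2g^2+(|\bxi|+|\bxi|^2)^{3/2}.
\end{equation}
For any $\bt'$ we have $G(\tbv,\tbt)\lesssim\Delta(\tbv,\bm Q(\bt'))+\Delta^*(\bt',\tbt)$. We choose $\bt'$ separately in three regions.

(i) For $y<1$ take $\bt'=\bt_e$. Then $|\tbv-\bm Q(\bt')|\lesssim yf$ with $f=\omega+|\bxi|+\ve|\psi|$, so that $\Delta\lesssim y(f^2+f^3)$. With \Eq{de}, this region contributes $O(\ve^2)$ to $\int G\,d\mu$.

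(ii) In the rest of the collar take $\bt'=|\bm a|\bm a$ with $\bm a=\bm u+\ve g\bm e$. The map $\bm a\mapsto|\bm a|\bm a$ has a Lipschitz derivative, which at the point $\bm e$ sends $\bm e$ to $2\bt_e$. Thus
$$
|\bt'-\tbt|\lesssim\ve|g|(|\bxi|+\omega)+\ve^2g^2 .
$$
The region has $O(\Lambda)$ strips, so $\int\Delta^*d\mu\lesssim\ve^{3/2}+\ve^3\Lambda$. Next, $\bm Q(\bt')=\Xi(Y|\bm a|)\bm a$, while
$$
\tbv=\Xi(y)\bm a+\ve\,\Xi(y)(\psi-g)\bm e+[\theta-\Xi(y)]\bxi,\qquad \theta-\Xi(y)=\ve\ln n+O(1/y).
$$
Condition (\ref{hypU}) gives $|\Xi(y)-\Xi(\chi y)|\lesssim|1-\chi|/(\chi y)$. Using this with $\chi=\ell|\bm a|/n$ we find
$$
|\tbv-\bm Q(\bt')|\lesssim\ve\big(|\psi-g|+|\bxi\ln n|\big)+\big(|\bxi|+\omega+\ve|g|\big)/y .
$$
The first bracket is decaying, and the weight in $\Delta$ is bounded in $L^3$ on each strip. Hence $\int\Delta\,d\mu\lesssim\ve^2$.

(iii) In the core take $\bt'=\bt_0$. Then $|\tbv-\bm Q(\bt')|\lesssim\ve|\bxi|+\Ret^{-1}$ and $\Delta^*\le|2\ve\bm\sigma|^{3/2}$. The contribution is $O(\ve^{3/2})$.

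Altogether $\int G(\tbv,\tbt)d\mu\lesssim\ve^{3/2}$. From now on $\bv$ and $\bt$ denote the true solution, so that $G(\bv,\bt)=0$. Both stresses obey \Eq{mom}, whence $\int(\tbv-\bv)\cdot(\tbt-\bt)d\mu=0$. Expanding $G$ we obtain the identity
$$
\int G(\tbv,\tbt)\,d\mu=\int G(\tbv,\bt)\,d\mu+\int G(\bv,\tbt)\,d\mu .
$$
The last integral equals $\int[F^*(\tbt)-F^*(\bt)]d\mu$, because $\int\bv\cdot(\tbt-\bt)d\mu=0$. Since $G\ge0$, we conclude that
\begin{equation}\label{key}
\int\Delta(\bv,\tbv)\,d\mu+\int\Delta^*(\bt,\tbt)\,d\mu+\Big|\int[F^*(\tbt)-F^*(\bt)]\,d\mu\Big|\lesssim\ve^{3/2}.
\end{equation}

\smallskip\emph{5. Reduction to the trial stress.} The energy balance reads $\kappa P\overline V=\int\Psi(\bt)d\mu$, with $\Psi(\bt)=\bt\cdot\bm Q(\bt)$. We claim that
\begin{equation}\label{red}
\kappa P\overline V=\int\Psi(\tbt)\,d\mu+O(\ve^{3/2}).
\end{equation}
Write $\Psi=\frac32F^*+R$. The part $F^*$ is covered by \Eq{key}. The gradient of $R$ is $\frac12Y\Xi'(Y\sqrt{|\bt|})\bt=O(1/Y)$, and its Hessian is $\lesssim Y(1+Y\sqrt{|\bt|})^{-2}$. The core therefore contributes $O(\Ret^{-1})$ to $\int R\,d\mu$, for either stress.

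In the collar let $\bm k=\frac12\ell\nabla\Xi(y)=\frac12y\Xi'(y)\bm e$. The gradient of $R$ at $\bt_e$ is $\bm k+O\big(\omega Y/(1+Y)^2\big)$. For any $\bt'$, Taylor's formula gives
$$
|R(\bt')-R(\bt_e)-\bm k\cdot(\bt'-\bt_e)|\lesssim\frac{\Delta^*(\bt',\bt_e)+\omega^2}{1+Y}\,.
$$
Here one uses the bound on the gradient when $Y\ge1$ and $|\bt'-\bt_e|>|\bt_e|/2$, and the bound on the Hessian otherwise. By Eqs.~(\ref{de}) and (\ref{key}), the right side has integral $O(\ve^{3/2})$ both for $\bt'=\tbt$ and for $\bt'=\bt$. Finally $\int\bm k\cdot(\bt-\tbt)d\mu=0$, because $\Xi(y)$ is admissible and vanishes at the wall. This proves \Eq{red}.

\smallskip\emph{6. The friction law.} Choose $z\asymp\Ret^{-1/2}$ such that $\|\bxi(\cdot,z)\|_{L^3(\partial\Omega)}\lesssim z^\beta$, and put $\lambda(s)=|1+2\ve g|$. In the collar $\big||\tbt|-\lambda\big|\lesssim|\bxi|+|\bxi|^2+\omega(1+|g|)$. For $n<z$ we may therefore replace $|\tbt|$, $Y$ and $d\mu$ by $\lambda$, $y$ and $ds\,dn/n$, at the cost of a positive power of $z$. The integral over $n$ is then the law of the wall:
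\begin{equation}\label{in}
\int_{n<z}\Psi(\tbt)\,d\mu=\oint\lambda^{3/2}\kappa U(\Ret z\sqrt\lambda)\,ds+O(\ve^2)
=\oint\lambda^{3/2}\big(\Lambda+\ln z+\tfrac12\ln\lambda\big)ds+O(\ve^2).
\end{equation}

For $n>z$ we have $\Psi(\tbt)=|\tbt|^{3/2}+O(|\tbt|/Y)$. Expand
$$
|\tbt|^{3/2}=\bt_0\cdot\bm u+3\ve\,\bm\sigma\cdot\bm u+N(\bt_0,2\ve\bm\sigma),\qquad |N|\lesssim|\ve\bm\sigma|^{3/2},
$$
where $N$ is the Taylor remainder. Inserting the frozen function $w=\phi(s,\max(n,z))$ into Eqs.~(\ref{EL}) and (\ref{t}), and using \Eq{trace}, we get
$$
\int_{n>z}\bt_0\cdot\bm u\,d\mu=P(\overline\phi-\ln z)+O(\ve^2),\qquad
\int_{n>z}\bm\sigma\cdot\bm u\,d\mu=-P\av{g^2}+O(\ve^2).
$$
In the collar $N$ differs from its wall value $N(\bm m,2\ve g\bm m)=\lambda^{3/2}-1-3\ve g$ by $\lesssim|\ve g|^{3/2}(|\bxi|+\omega)$. When $|\bxi|+\omega$ is not small, this follows from the bound on $|N|$. When it is small, it follows from the integral form of the remainder if $|\ve g|$ is also small, and from the mean value theorem if it is not. Hence
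$$
\int_{n>z}N\,d\mu=P\ln(\delta/z)\,\av{\lambda^{3/2}-1}+O(\ve^{3/2}).
$$
Since $\av g=0$ and $g\in L^3$, we have $\av{\lambda^{3/2}}=1+\frac32\ve^2\av{g^2}+O(\ve^3)$ and $\av{\lambda^{3/2}\ln\lambda}=O(\ve^2)$. On adding \Eq{in} the terms with $\ln z$ cancel, and \Eq{red} becomes
$$
\kappa\overline V=\Lambda\av{\lambda^{3/2}}+\overline\phi-3\ve\av{g^2}+O(\ve^{3/2}).
$$
This is \Eq{bulk}.

\smallskip\emph{7. The wall stress.} Take $w=f(s)\eta(n)$. Here $\eta=1$ for $y\le1$, $\eta=0$ for $n\ge\Ret^{-1/2}$, and $\eta$ is linear in $\ln n$ in between. Then
$$
\oint f\,(\tau_w-1-2\ve g)\,ds=\int(\tbt-\bt)\cdot\ell\nabla w\,d\mu,\qquad
\ell|\nabla w|\lesssim\ve\,\mathbf 1_{y>1}+n\Ret^{1/4}.
$$
Let $M$ be the denominator of $\Delta^*(\bt,\tbt)$. It satisfies $M\lesssim Y^{-1}+|\tbt|^{1/2}+(\Delta^*)^{1/3}$, so its integral over a strip is $\lesssim1+1/y$. Therefore $\int M|\ell\nabla w|^2d\mu\lesssim\ve^2\Lambda=\ve$. By the Cauchy--Schwarz inequality and \Eq{key}, the integral above is $\lesssim\ve^{3/4}\ve^{1/2}$. This is \Eq{wall}.

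\smallskip\emph{8. The profiles.} Now let $w=\kappa(V-\tilde V)$. By \Eq{key}, $\int\ell^2|\nabla w|^3dA\lesssim\ve^{3/2}$. Morrey's inequality bounds the oscillation of $w$ on any compact set by $O(\ve^{1/2})$, and H\"older's inequality gives
$$
\|w(\cdot,n)-w(\cdot,\delta)\|_{L^3(\partial\Omega)}\lesssim\ve^{1/2}\ln^{2/3}(\delta/n).
$$
Thus $w=\overline w+O(\ve^{1/2})$ on compact sets. The average of $\kappa\tilde V$ is $\Lambda+\overline\phi+O(\ve)$, so \Eq{bulk} gives $\overline w=O(\ve)$. This proves \Eq{core}, which also shows that $\phi$ does not depend on the choice of coordinates.

Finally, $w$ vanishes at the wall, so $\av{\sup_n|w|}\lesssim\int|\bv-\tbv|\,d\mu$ over the collar. We estimate this with \Eq{key}. For $y<1$ we use $\Delta\ge|\bv-\tbv|^2/Y$ and obtain $O(\ve^{3/4})$. Where $y\ge1$ and $\ve|\psi|+|\bxi|$ is below a small constant, $|\tbv|\gtrsim1$ and $\Delta\gtrsim|\bv-\tbv|^2$, which gives $O(\ve^{3/4}\Lambda^{1/2})$. The remaining set has $\mu$-measure $\lesssim1+\ve^3\Lambda$ by Chebyshev's inequality, and there $\Delta\ge|\bv-\tbv|^3$ gives $O(\ve^{1/2})$. The total is $O(\ve^{1/4})$, which is \Eq{comp}.

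\end{document}
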